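\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newcommand{\forb}{{\rm Forb}}
\newcommand{\ed}{{\rm ed}}
\newcommand{\hh}{\mathcal{H}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{{\bf 1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{quest}[thm]{Question}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title[The set of accumulation points]{On the set of accumulation points of the edit distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A density $p$ is an accumulation point of a hereditary property $\mathcal{H}$ if no finite set of colored regularity graphs computes the edit distance function of $\mathcal{H}$ near $p$. It has been conjectured that a hereditary property has only finitely many accumulation points, and that those in $(0,1)$ all lie on one side of $1/2$.

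We disprove both conjectures, and show that the set of accumulation points is always countable. We construct a single graph $F$ for which ${\rm Forb}(F)$ has an accumulation point in $(0,1)$, and we prove the conjecture that ${\rm Forb}(K_{s,t})$ has none in $(0,1]$. Finally, $p\in(0,1/2]$ is an accumulation point of some hereditary property if and only if $1/p-2$ is a limit point of spectral radii of graphs.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Graphs are finite, with no loops or parallel edges. We allow the null graph $\varnothing$, which has no vertices. The order, clique number, adjacency matrix and spectral radius of $G$ are denoted by $|G|$, $\omega(G)$, $A_G$ and $\lambda_1(G)$. Subgraphs need not be induced. We write $G\vee G'$ for the join of two graphs, and $K_r(m)$ for the complete $r$-partite graph with parts of size $m$, which is null if $r\leq 0$. The golden ratio is $\varphi$.

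\subsection{Edit distance results and accumulation points}

A class of graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. We always assume that such a class contains arbitrarily large graphs and omits at least one graph. The graphs with no induced copy of $F$ form the hereditary property $\forb(F)$.

Among all $n$-vertex graphs with $\lfloor p\binom n2\rfloor$ edges, take one that needs the most edge additions and deletions to be turned into a member of $\hh$. Divide this number of changes by $\binom n2$. The limit superior as $n\to\infty$ is the \emph{edit distance function} $\ed_\hh(p)$.

This function is computed from finite templates called colored regularity graphs (CRGs). Each CRG $K$ has a continuous cost $g_K(p)$, and $\hh$ determines a set $\kk_\hh$ of admissible CRGs. The definitions are in Section~\ref{sub:background}.

\begin{thm}[Balogh--Martin~\cite{BM}, Marchant--Thomason~\cite{MT}]\label{thm:min}
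For every hereditary property $\hh$, the function $\ed_\hh$ is continuous and $\ed_\hh(p)=\min_{K\in\kk_\hh}g_K(p)$ for all $p\in[0,1]$.
\end{thm}

The CRG that attains the minimum depends on $p$, and it may do so in a complicated way.

\begin{defn}[Cox--Martin--McGinnis~\cite{CMM}]
A point $p_0\in[0,1]$ is \textbf{regular} for $\hh$ if there is a finite $\kk'\subseteq\kk_\hh$ with $\ed_\hh(p)=\min_{K\in\kk'}g_K(p)$ for all $p\in[0,1]$ close enough to $p_0$. Otherwise $p_0$ is an \textbf{accumulation point} of $\hh$.
\end{defn}

Martin~\cite{Survey} conjectured that all points of $(0,1)$ are regular. This is true near $1/2$, but not in general.

\begin{thm}[Martin--Riasanovsky~\cite{MR}]\label{thm:MR}
No hereditary property has an accumulation point in $(1-\varphi^{-1},\varphi^{-1})$.
\end{thm}

\begin{thm}[Cox--Martin--McGinnis~\cite{CMM}]\label{thm:CMM}
The point $1/4$ is an accumulation point of the property of having no induced $K_{1,4},C_5,C_6,C_7,\ldots$. The point $0$ is an accumulation point of $\forb(K_{3,3})$. For every $t$, the property $\forb(K_{t,t})$ has no accumulation point in $(0,1]$.
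\end{thm}

Three conjectures grew out of that work. They were recently listed as open by Kitaev and Martin~\cite[Section~6]{KM}.

\begin{conj}\label{conj:three}\
\begin{enumerate}[(a)]
\item Every hereditary property has only finitely many accumulation points.
\item For every hereditary property, one of $(0,1/2]$ and $[1/2,1)$ contains no accumulation point.
\item For all $s$ and $t$, the property $\forb(K_{s,t})$ has no accumulation point in $(0,1]$.
\end{enumerate}
\end{conj}

Our main result disproves (a) and (b), and shows how far (a) can fail.

\begin{thm}\label{thm:count}
Every hereditary property has at most countably many accumulation points. There is a hereditary property with infinitely many accumulation points in each of the intervals $(1/5,1/4)$ and $(3/4,4/5)$.
\end{thm}

The example at $1/4$ in Theorem~\ref{thm:CMM} forbids infinitely many graphs. It leaves open whether finitely many forbidden graphs can produce an accumulation point in $(0,1)$. We show that one graph is enough, and that by (c) it cannot be complete bipartite.

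\begin{thm}\label{thm:principal}
There is a graph $F$ such that $\forb(F)$ has an accumulation point at
\[
p=\frac{1}{2+\sqrt{2+2\sqrt2}}\approx 0.2382 .
\]
\end{thm}

\begin{thm}\label{thm:Kst}
For all positive integers $s$ and $t$, the property $\forb(K_{s,t})$ has no accumulation point in $(0,1]$.
\end{thm}

\subsection{Limit points of spectral radii}

We also determine which densities can be accumulation points. For $m\geq1$, let $\beta_m$ be the largest real root of $x^{m+1}=1+x+\cdots+x^{m-1}$ and put $\alpha_m=\beta_m^{1/2}+\beta_m^{-1/2}$. The sequence $2=\alpha_1<\alpha_2<\cdots$ converges to $\varphi^{3/2}\approx2.0582$.

\begin{thm}[Hoffman~\cite{Hof72}, Shearer~\cite{She}]\label{thm:HS}
The set of limit points of the spectral radii of graphs is
\[
\cS=\{\alpha_1,\alpha_2,\ldots\}\cup[\varphi^{3/2},\infty).
\]
\end{thm}

Each point of $\cS$ is approached by spectral radii from below. For $\alpha_m$, use the trees made of three paths of lengths $1$, $m$ and $n$ with a common end, and let $n\to\infty$. For the other points this follows from Theorem~\ref{thm:HS} itself.

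\begin{thm}\label{thm:location}
A point $p\in(0,1/2]$ is an accumulation point of some hereditary property if and only if $1/p-2\in\cS$.
\end{thm}

Thus the possible accumulation points in $[0,1/2]$ are the interval $[0,0.2464\ldots]$ and a sequence $1/4,\ 0.2487\ldots,\ \ldots$ that decreases to its right end. The picture in $[1/2,1]$ is the mirror image. In particular, the largest interval on which Theorem~\ref{thm:MR} holds is $(1/4,3/4)$.

The method comes from Martin and Riasanovsky~\cite{MR}. They observed that the quadratic form of a minimal optimal CRG is positive on vectors with coordinate sum zero. By placing an eigenvector on one copy of a configuration and its negative on a second copy, they turned this into an eigenvalue obstruction. Near $1/2$ the obstruction classifies the minimal optimal CRGs. We apply it at every density, inside the large parts of a growing sequence of CRGs. It shows that an accumulation point requires arbitrarily large connected graphs with $\lambda_1>1/p-2$, whose small subgraphs have spectral radius at most about $1/p-2$.

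Some other ingredients also have earlier sources. The use of definiteness in problems of this kind goes back to Sidorenko~\cite{Sid}. Replacing a large set of black vertices by one white vertex is a step in~\cite{MR}, and~\cite{CMM} has a structural theorem on the CRGs that occur at an accumulation point. Our partition into clusters follows Hoffman's treatment of graphs with bounded least eigenvalue~\cite{Hof73}. The set $\cS$ plays a similar role in a problem of Jiang and Polyanskii~\cite{JP} on forbidden subgraphs. The graph in Theorem~\ref{thm:principal} is built to have a prescribed analogue of Simonovits's decomposition family~\cite{Sim}.

Section~\ref{sec:CRGs} sets up CRGs and proves the two lemmas on which everything rests. Theorems~\ref{thm:location}, \ref{thm:count}, \ref{thm:principal} and~\ref{thm:Kst} are proved in that order in Section~\ref{sec:main}. Section~\ref{sec:discussion} comments on the examples, and Section~\ref{sec:questions} lists some questions.

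\section{Colored regularity graphs}
\label{sec:CRGs}

After the background in Section~\ref{sub:background}, we rewrite the cost of a CRG in spectral terms in Section~\ref{sub:spectral}. Lemmas~\ref{lem:structure} and~\ref{lem:test} are stated in Section~\ref{sub:two} and proved in Sections~\ref{sub:structure} and~\ref{sub:test}.

\subsection{Background on CRGs}
\label{sub:background}

A \emph{CRG} is a complete graph in which each vertex is white or black and each edge is white, black or gray. A \emph{sub-CRG} is obtained by deleting vertices. A graph $F$ \emph{embeds} in $K$, written $F\mapsto K$, if there is a map $V(F)\to V(K)$ that sends
\begin{itemize}
\item each edge into a black vertex or onto a black or gray edge, and
\item each non-edge into a white vertex or onto a white or gray edge.
\end{itemize}
A CRG is \emph{admissible} for $\hh$ if every graph that embeds in it belongs to $\hh$. These CRGs form the set $\kk_\hh$, which is closed under taking sub-CRGs.

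The matrix $M_K(p)$ is indexed by $V(K)$. Its entry is $p$ at white vertices and white edges, $1-p$ at black vertices and black edges, and $0$ at gray edges. The cost $g_K(p)$ is the minimum of $\ip{y}{M_K(p)y}$ over probability vectors $y$. We call $K$ \emph{$p$-core} if every minimizer has full support. Each CRG has a $p$-core sub-CRG of the same cost.

Exchanging black and white turns $K$ into its complement $\overline K$, and $g_{\overline K}(1-p)=g_K(p)$. So complementing every graph in $\hh$ reflects the accumulation points about $1/2$.

\begin{defn}
For an integer $w\geq0$ and a graph $G$, the CRG $[w,G]$ has $w$ white vertices and has $V(G)$ as its set of black vertices. An edge is white if it joins two nonadjacent vertices of $G$. All other edges are gray.
\end{defn}

Note that $G$ records the gray edges. An independent set of $G$ is a dalmatian CRG in the language of~\cite{MR}.

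\begin{thm}[Marchant--Thomason~\cite{MT}]\label{thm:core}
If $0<p\leq1/2$, then every $p$-core CRG has the form $[w,G]$. If $1/2\leq p<1$, then every $p$-core CRG is the complement of such a CRG.
\end{thm}

\subsection{Spectral form of the cost}
\label{sub:spectral}

For $0<p<1/2$ we use the parameter $\mu=1/p-2>0$ and put
\begin{equation}\label{eq:L}
L(K,\mu):=\frac{p}{g_K(p)}=\max_{x\geq0}\left(2\ip{\one}{x}-\frac1p\ip{x}{M_K(p)x}\right).
\end{equation}
The maximizers are suitable multiples of the minimizers that define $g_K(p)$. Write $L(G,\mu)=L([0,G],\mu)$ and $L(\varnothing,\mu)=0$. With $J$ the all-ones matrix,
\[
\tfrac1pM_{[0,G]}(p)=J+\mu I-A_G .
\]
Given $\hh$, let $\Lambda(\mu)=p/\ed_\hh(p)$, which is the maximum of $L(K,\mu)$ over admissible $K$. An admissible CRG that attains it is \emph{optimal at $\mu$}. We call $\mu$ \emph{singular} if $1/(2+\mu)$ is an accumulation point.

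\begin{prop}\label{prop:facts}
Let $\mu>0$ and let $G,G'$ be graphs.
\begin{enumerate}[(i)]
\item $L([w,G],\mu)=w+L(G,\mu)$ and $L(G\vee G',\mu)=L(G,\mu)+L(G',\mu)$.
\item $L(G,\mu)$ does not decrease when $\mu$ is lowered, or when vertices or edges are added to $G$.
\item If $G\neq\varnothing$, then $1/L(G,\mu)=1-\max_y\ip{y}{(A_G-\mu I)y}$, where $y$ ranges over probability vectors. Hence $L(G,\mu)>1$ if and only if $\lambda_1(G)>\mu$.
\item $L(G,\mu)\leq\omega(G)$. Also $L(G,\mu)\leq|G|/(1+\mu)$, with equality if and only if $G$ is complete.
\end{enumerate}
\end{prop}
\begin{proof}
Parts (i) and (ii) follow from~\eqref{eq:L}. Part (iii) follows from the definition of $g_K$ and the Perron--Frobenius theorem. The first bound in (iv) follows from the Motzkin--Straus inequality $\ip{y}{(J-A_G)y}\geq1/\omega(G)$ for probability vectors~\cite{MS}. For the second, drop the off-diagonal terms in~\eqref{eq:L}. What remains is maximized only at $x=\one/(1+\mu)$, and there the dropped terms vanish only if $G$ is complete.
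\end{proof}

The next statement is the positivity argument of~\cite{MR}. In the normalization~\eqref{eq:L} it applies to all vectors.

\begin{prop}\label{prop:PD}
If $[w,G]$ is $p$-core, then $N=J+\mu I-A_G$ is positive definite. Moreover, there is a positive vector $x$ with $Nx=\one$ and $\ip{\one}{x}=L(G,\mu)$.
\end{prop}
\begin{proof}
Let $x\geq0$ maximize $2\ip{\one}{x}-\ip{x}{Nx}$. Every maximizer is positive, so $Nx=\one$ and the maximum is $\ip{\one}{x}$. Suppose that $\delta\neq0$ and $\ip{\delta}{N\delta}\leq0$. We may assume that $\delta$ has a negative coordinate. Moving from $x$ in the direction $\delta$ until a coordinate vanishes gives a maximizer that is not positive, a contradiction.
\end{proof}

All of our examples are verified with the following criterion.

\begin{prop}\label{prop:criterion}
Let $\mu_0>0$ and let $f$ be a function with $\Lambda(\mu)>f(\mu)$ for all $\mu<\mu_0$ close to $\mu_0$. Suppose that for each admissible $[w,G]$ there is an $\varepsilon>0$ with $w+L(G,\mu)\leq f(\mu)$ on $(\mu_0-\varepsilon,\mu_0)$. Then $\mu_0$ is singular.
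\end{prop}
\begin{proof}
A finite set of admissible CRGs has finitely many sub-CRGs. By Theorem~\ref{thm:core}, its largest value of $L$ at any $\mu$ is attained by a sub-CRG of the form $[w,G]$. So this value is at most $f(\mu)<\Lambda(\mu)$ just below $\mu_0$.
\end{proof}

\subsection{Two lemmas}
\label{sub:two}

The first lemma describes the optimal CRGs near a singular point. Their black vertices split into a fixed part and a bounded number of growing \emph{clusters}.

\begin{lem}\label{lem:structure}
Let $\mu_0>0$ be singular for $\hh$. There are numbers $\mu_n\to\mu_0$, integers $w\geq0$ and $k\geq1$, a graph $R$ with an induced subgraph $R_+$, and graphs $G_n$ with the following properties. Each $G_n$ contains $R$ as an induced subgraph, and its other vertices are partitioned into sets $C_1,\ldots,C_k$, which depend on $n$. Moreover:
\begin{enumerate}[(a)]
\item The CRG $[w,G_n]$ is optimal at $\mu_n$, and no fixed CRG is optimal at $\mu_n$ for infinitely many $n$.
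\item The CRG $[w+k,R]$ is admissible and $[w+k,R_+]$ is optimal at $\mu_0$. In $G_n$, every vertex of $R_+$ is adjacent to all of $C_1\cup\cdots\cup C_k$.
\item If a graph $X$ is a subgraph of $G_n[C_1]$ for infinitely many $n$, then $\lambda_1(X)\leq\mu_0$.
\item The graph $G_n[C_1]$ has a component $Q_n$ with $\lambda_1(Q_n)>\mu_n$ and $|Q_n|\to\infty$.
\end{enumerate}
\end{lem}

The second lemma provides graphs whose embeddings reveal a prescribed pattern of gray edges.

\begin{lem}\label{lem:test}
Let $X$ be a graph and let $b\geq0$ and $m,h\geq1$ be integers. There is a graph $T\mapsto[b,X]$ with the following property. If $T\mapsto[a,G]$ and $a+\omega(G)\leq h$, then $G$ contains $X\vee K_{b-a}(m)$ as a subgraph. If $X=\varnothing$, then $T$ can be taken to be complete $b$-partite.
\end{lem}

\subsection{Proof of Lemma~\ref{lem:structure}}
\label{sub:structure}

Since $\mu_0$ is singular, there are $\mu_n\to\mu_0$ such that no CRG of order at most $n$ is optimal at $\mu_n$. Choose an optimal core CRG $[w_n,G_n]$ at $\mu_n$. This gives (a), which survives passing to subsequences. We do so freely.

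Let $h$ be the order of a graph outside $\hh$. That graph embeds in any $h$ vertices joined by gray edges, so $w_n+\omega(G_n)<h$. We may therefore assume that $w_n=w$ is constant, and $|G_n|\to\infty$.

Let $k$ be the largest integer such that, along some subsequence, $G_n$ contains $k$ independent sets $D_1,\ldots,D_k$ that are completely joined to one another and have a common size $m\to\infty$. Ramsey's theorem gives $k\geq1$, and clearly $k<h$. Pass to such a subsequence. Below, all $o(1)$ terms are uniform over the vertices.

\medskip\noindent\textbf{Step 1: the clusters.}
By Proposition~\ref{prop:PD}, the matrix $N=J+\mu_nI-A_{G_n}$ is the Gram matrix of vectors $u_v$, $v\in V=V(G_n)$. They satisfy $\|u_v\|^2=1+\mu_n$, and two distinct vertices have inner product $0$ if adjacent and $1$ otherwise. Let $x$ be the vector from that proposition. For $S\subseteq V$ put
\[
x(S)=\sum_{v\in S}x_v,\qquad u(S)=\sum_{v\in S}x_vu_v .
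\]
Then $x(V)<h$ and
\begin{equation}\label{eq:balance}
\ip{u_v}{u(V)}=1\qquad\text{for all }v\in V.
\end{equation}

Suppose that $v\notin D_i$ has $s$ neighbors and $s$ non-neighbors in $D_i$. Let $y$ be the average of the vectors of these non-neighbors minus the average of the vectors of these neighbors. Then $\|y\|^2=2\mu_n/s$ and $\ip{u_v}{y}=1$, so $s\leq2\mu_n(1+\mu_n)$ by Cauchy--Schwarz. Hence there is a constant $\Delta$ such that every vertex has at most $\Delta$ neighbors or at most $\Delta$ non-neighbors in $D_i$.

Let $C_i\supseteq D_i$ be the set of vertices with at most $\Delta$ neighbors in $D_i$. Let $R$ be the subgraph induced by the vertices that lie in no $C_i$. If $|R|$ were unbounded, then $R$ would contain independent sets of size tending to infinity, and we could take this size to be $o(m)$. Deleting their non-neighbors from each $D_i$ would contradict the maximality of $k$. So we may assume that $R$ is a fixed graph and that $x_r\to x^*_r$ for each $r\in V(R)$. Let $R_+$ be induced by the vertices with $x_r^*>0$.

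\medskip\noindent\textbf{Step 2: the clusters are disjoint.}
Let $c_i$ be the average of $u_v$ over $v\in D_i$. Then $\|c_i\|^2=1+o(1)$ and $\ip{c_i}{c_j}=0$ for $i\neq j$. Also $\ip{u_v}{c_i}$ is $1+o(1)$ for $v\in C_i$ and $o(1)$ otherwise. By~\eqref{eq:balance} we have $\ip{u(V)}{c_i}=1$. Therefore
\[
x(C_i)=1+o(1)\qquad\text{and}\qquad\ip{u(C_i)}{c_i}=1+o(1).
\]
All inner products are nonnegative, so $\|u(C_i)\|^2\leq\ip{u(C_i)}{u(V)}=x(C_i)$. It follows that $\|u(C_i)-c_i\|\to0$, and thus
\begin{equation}\label{eq:cluster}
\ip{u_v}{u(C_i)}=\begin{cases}1+o(1),&v\in C_i,\\ o(1),&v\notin C_i.\end{cases}
\end{equation}
For $i\neq j$ we get $(1-o(1))\,x(C_i\cap C_j)\leq\ip{u(C_i)}{c_j}=o(1)$. A vertex $v\in C_i\cap C_j$ would then satisfy
\[
1=\ip{u_v}{u(V)}\geq\ip{u_v}{u(C_i)}+\ip{u_v}{u(C_j)}-(1+\mu_n)\,x(C_i\cap C_j)=2-o(1).
\]
So the sets $C_i$ are disjoint for large $n$.

\medskip\noindent\textbf{Step 3: new white vertices.}
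Let $S\subseteq V$ have bounded size. Form a CRG $K^+$ from $[w,G_n[S]]$ by adding white vertices $z_1,\ldots,z_k$. Join $z_i$ to $S\cap C_i$ by white edges, and to everything else by gray edges. Along a subsequence, $K^+$ is a fixed CRG.

We claim that $K^+$ is admissible. Let $F\mapsto K^+$. For large $n$, the set $D_i\setminus S$ has $|F|$ vertices that are adjacent to none of $S\cap C_i$ and to all of $S\setminus C_i$. Send the independent set that was mapped to $z_i$ injectively to these vertices. This gives $F\mapsto[w,G_n]$, so $F\in\hh$.

\medskip\noindent\textbf{Step 4: proof of (b).}
Taking $S=V(R)$ in Step 3 shows that $[w+k,R]$ is admissible. If $r\in V(R_+)$ and $v\in C_i$ were nonadjacent, then~\eqref{eq:balance} and~\eqref{eq:cluster} would give $1\geq1+x_r^*-o(1)$. So they are adjacent for large $n$.

The same two equations, applied to the vertices of $R$, give $(J+\mu_0I-A_R)x^*=\one$. Substituting $x^*$ in~\eqref{eq:L} shows that $L(R_+,\mu_0)\geq\ip{\one}{x^*}$. By continuity,
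\[
\Lambda(\mu_0)=\lim\,(w+x(V))=w+k+\ip{\one}{x^*}.
\]
Hence $[w+k,R_+]$ is optimal at $\mu_0$.

\medskip\noindent\textbf{Step 5: proof of (c).}
Suppose that $X$ is a subgraph of $G_n[C_i]$ for infinitely many $n$. Let $y$ be a nonnegative eigenvector for $\lambda_1(X)$ with coordinate sum $1$, placed on this copy of $X$. All but boundedly many vertices of $D_i$ lie outside the copy and have no neighbor in it. Let $y'$ be the uniform probability vector on those vertices. Since $\delta=y-y'$ has coordinate sum zero,
\[
0<\ip{\delta}{N\delta}\leq(\mu_n-\lambda_1(X))\|y\|^2+o(1).
\]
Thus $\lambda_1(X)\leq\mu_0$. This holds for every $i$.

\medskip\noindent\textbf{Step 6: proof of (d).}
Call a component of $G_n[C_i]$ \emph{heavy} if its spectral radius exceeds $\mu_n$. Each cluster has at most one heavy component. Indeed, if $y$ and $y'$ were the Perron vectors of two of them, each with coordinate sum $1$, then $\ip{y-y'}{N(y-y')}<0$.

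Let $S$ consist of $V(R)$ and the vertices of all heavy components. Suppose that $|S|$ is bounded along a subsequence, and form $K^+$ as in Step 3. Starting from the maximizer in~\eqref{eq:L} for $[w,G_n]$, move the weight of $C_i\setminus S$ to $z_i$, for each $i$. The linear term is unchanged. The quadratic term does not increase, for the following reasons.
\begin{itemize}
\item The pairs inside $C_i\setminus S$ contributed at least $x(C_i\setminus S)^2$, because $G_n[C_i\setminus S]$ has spectral radius at most $\mu_n$.
\item The entries between $C_i\setminus S$ and $C_i\cap S$ were all $1$, as are the entries between $z_i$ and $C_i\cap S$.
\item All other off-diagonal entries at $z_i$ are $0$.
\end{itemize}
So the fixed CRG $K^+$ is optimal at $\mu_n$ infinitely often, contrary to (a). Therefore $|S|\to\infty$. Passing to a subsequence and renumbering the clusters gives (d).\qed

\subsection{Proof of Lemma~\ref{lem:test}}
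\label{sub:test}

Let $n$ be large. Replace each vertex $v$ of $X$ by a clique $V_v$ of order $n$. If $v$ and $v'$ are nonadjacent, put no edges between $V_v$ and $V_{v'}$. If they are adjacent, put a bipartite graph between these cliques in which any two sets of size at least $n/(2h)$, one on each side, span both an edge and a non-edge. A random bipartite graph has this property. Let $T$ be the join of the resulting graph with $K_b(n)$. Then $T\mapsto[b,X]$.

Consider an embedding of $T$ in $[a,G]$, where $a+\omega(G)\leq h$. The image of $V_v$ spans only gray edges, so it has at most $h$ vertices. Each white vertex receives at most one vertex of $V_v$. Hence some black vertex $\psi(v)$ receives at least $n/(2h)$ of them. The non-edges between these large sets show that $\psi$ is injective. The edges then show that $\psi(v)\psi(v')\in E(G)$ whenever $vv'\in E(X)$.

A white vertex receives vertices from at most one part of $K_b(n)$. So at least $b-a$ parts are mapped entirely to black vertices, and each of them is mapped injectively. From the image of each such part choose $m$ vertices, so that the chosen sets are disjoint from one another and from the image of $\psi$. Distinct black vertices that receive adjacent vertices of $T$ are adjacent in $G$. This gives the required subgraph.\qed

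\section{Proofs of the main results}
\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:location}}
\label{sub:location}

The point $1/2$ is regular by Theorem~\ref{thm:MR}, so let $\mu_0>0$.

Suppose first that $\mu_0\in\cS$. Let $\hh$ consist of the graphs that embed in $[0,G]$ for some $G$ with $\lambda_1(G)<\mu_0$. Such a graph $G$ has clique number less than $\mu_0+1$ and maximum degree less than $\mu_0^2$.

If $[b,X]$ is admissible, then Lemma~\ref{lem:test} with $m>\mu_0^2$ shows that some such $G$ contains $X\vee K_b(m)$. So either $[b,X]=[1,\varnothing]$, or $b=0$ and $\lambda_1(X)<\mu_0$. In both cases $L([b,X],\mu)\leq1$ near $\mu_0$. On the other hand, for each $\mu<\mu_0$ there is a graph $G$ with $\mu<\lambda_1(G)<\mu_0$, and hence $\Lambda(\mu)>1$. By Proposition~\ref{prop:criterion}, $\mu_0$ is singular.

Conversely, suppose that $\mu_0\notin\cS$ is singular for some property. Then $\mu_0<\varphi^{3/2}$, and there is an $\varepsilon>0$ such that no graph has spectral radius in $(\mu_0-\varepsilon,\mu_0)$. Take $Q_n$ from Lemma~\ref{lem:structure}. Let $Y$ be the tree formed by three paths of length $3$ with a common end. Both $\lambda_1(K_{1,5})=\sqrt5$ and $\lambda_1(Y)=((5+\sqrt{13})/2)^{1/2}\approx2.074$ exceed $\varphi^{3/2}$. By part (c) of the lemma, for large $n$ the graph $Q_n$ has maximum degree at most $4$ and does not contain $Y$.

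It follows that balls in $Q_n$ grow linearly. To see this, take a breadth-first search tree with any root, and call a vertex \emph{deep} if it has a grandchild. A vertex at depth at least $3$ has at most one deep child, as otherwise it is the center of a copy of $Y$. So each level has at most $4^3$ deep vertices, and hence at most $4^5$ vertices. A ball of radius $r$ therefore has at most $4^5(r+1)$ vertices.

Some vertex of $Q_n$ starts at least $\lambda_1(Q_n)^r$ walks of length $r$. These walks stay in the ball $B_n$ of radius $r$ around that vertex, so there are at most $|B_n|^{1/2}\lambda_1(B_n)^r$ of them. Thus
\[
\lambda_1(B_n)\geq\mu_n\left(4^5(r+1)\right)^{-1/(2r)}.
\]
For a large fixed $r$ and all large $n$, this exceeds $\mu_0-\varepsilon$, and so $\lambda_1(B_n)\geq\mu_0$. Since $Q_n$ is connected and $|Q_n|\to\infty$, we can add one vertex to $B_n$ and obtain a connected subgraph of bounded order with spectral radius greater than $\mu_0$. One such graph occurs for infinitely many $n$, contrary to part (c).\qed

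\subsection{Proof of Theorem~\ref{thm:count}: countability}
\label{sub:countable}

By symmetry it is enough to count singular values of $\mu$. Let $\mu_0$ be singular and transcendental, and let $K$ be optimal at $\mu_0$. We claim that $K$ is optimal at no point of some interval $(\mu_0-\varepsilon,\mu_0)$.

Apply Lemma~\ref{lem:structure}. By part (b), the equation
\begin{equation}\label{eq:tie}
L(K,\mu)=w+k+L(R_+,\mu)
\end{equation}
holds at $\mu_0$. Its solution set is defined by a first-order formula over the reals with rational coefficients. By the Tarski--Seidenberg theorem, it is a finite union of algebraic points and intervals with algebraic or infinite ends. So~\eqref{eq:tie} holds on an interval $(\mu_0-\varepsilon,\mu_0+\varepsilon)$.

Let $Z_n=G_n[C_1\cup\cdots\cup C_k]$. Since $G_n$ is a subgraph of $R\vee Z_n$,
\[
\Lambda(\mu_n)\leq w+L(R,\mu_n)+L(Z_n,\mu_n).
\]
The CRG $[w+k,R]$ is admissible, but it is not optimal at $\mu_n$ for large $n$. Hence $L(Z_n,\mu_n)>k$. Now fix $\mu\in(\mu_0-\varepsilon,\mu_0)$ and take $n$ large, with $\mu_n>\mu$. By part (b), $[w,R_+\vee Z_n]$ is a sub-CRG of $[w,G_n]$. Therefore
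\[
\Lambda(\mu)\geq w+L(R_+,\mu)+L(Z_n,\mu_n)>w+k+L(R_+,\mu)=L(K,\mu),
\]
which proves the claim.

For a fixed $K$, the intervals given by the claim for different points $\mu_0$ are disjoint. So $K$ is optimal at only countably many transcendental singular points. There are countably many CRGs and countably many algebraic numbers, and the first statement of Theorem~\ref{thm:count} follows.\qed

\subsection{Proof of Theorem~\ref{thm:count}: the example}
\label{sub:infinite}

We use graphs whose spectral radius can be prescribed closely, but for which $L$ is barely larger than $1$. A graph is \emph{subcubic} if its maximum degree is at most $3$. Recall that subcubic forests have spectral radius at most $2\sqrt2$.

\begin{prop}\label{prop:girth}
Let $g\geq7$.
\begin{enumerate}[(i)]
\item If $2\sqrt2<b<a\leq3$, then some subcubic graph $G$ of girth at least $g$ has $b<\lambda_1(G)<a$.
\item If $G$ is subcubic with girth at least $g$ and $\mu\geq2\sqrt2$, then $L(G,\mu)\leq(1-6/g)^{-1}$.
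\end{enumerate}
\end{prop}
\begin{proof}
For (i), choose $r\geq g$ with $2(2\sqrt2/a)^{2r}<a-b$. Start with a cubic graph of girth greater than $2r$ and delete its edges one at a time. Suppose that the current graph has adjacency matrix $A$ and spectral radius $\lambda\geq a$, with unit eigenvector $y$. Closed walks of length $2r$ lift to closed walks in the infinite cubic tree, so
\[
y_v^2\lambda^{2r}\leq(A^{2r})_{vv}\leq(2\sqrt2)^{2r}
\]
for every $v$. Deleting an edge $vv'$ lowers the spectral radius by at most $2|y_vy_{v'}|<a-b$. So the first graph with spectral radius below $a$ is as required.

For (ii), let $y$ be a probability vector. Fewer than $g$ vertices have $y_v>1/g$, so they induce a forest, on which the form $A_G-\mu I$ is nonpositive. The edges with an end outside this forest contribute at most $6/g$ to $\ip{y}{A_Gy}$. Now apply Proposition~\ref{prop:facts}(iii).
\end{proof}

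Fix any sequence $2\sqrt2<b_1<b_2<\cdots<3$, and put $g_1=7$. Given $g_i$, choose a subcubic graph $G_i$ of girth at least $g_i$ with $b_i<\lambda_1(G_i)<b_{i+1}$. Since $L(G_i,b_i)>1$, we can then choose $g_{i+1}\geq g_i$ so that
\begin{equation}\label{eq:scale}
2(1-6/g_{i+1})^{-1}<1+L(G_i,b_i).
\end{equation}
A \emph{pair of level $i$} is a pair $(G_i,G')$ in which $G'$ is subcubic, has girth at least $g_i$, and satisfies $\lambda_1(G')<b_i$. Let $\hh_1$ consist of the graphs that embed in $[4,G_i\vee G']$ for some pair of some level. Let $\hh_2$ consist of their complements, and put $\hh=\hh_1\cup\hh_2$. We show that every $b_i$ is singular for $\hh$. This suffices, because $1/5<1/(2+b_i)<1/4$ and $\hh$ is closed under complementation.

First, $\kk_\hh=\kk_{\hh_1}\cup\kk_{\hh_2}$. Indeed, if $F_1\notin\hh_1$ and $F_2\notin\hh_2$ both embed in $K$, then so does some graph containing both as induced subgraphs, and that graph is not in $\hh$.

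\medskip\noindent\textbf{CRGs admissible for $\hh_1$.}
Let $[b,X]\in\kk_{\hh_1}$. By Lemma~\ref{lem:test} with $m=7$ and $h=8$, there is a pair $(G_j,G')$ such that $G_j\vee G'$ contains $X\vee K_{b-4}(7)$.

In a join of two subcubic graphs, a vertex has at most three neighbors on its own side. So the join does not contain $K_1\vee K_2(7)$, since otherwise the side opposite to the apex would contain $K_{4,4}$. Hence $b\leq6$, and $X=\varnothing$ if $b=6$. If $b=5$, then $X$ lies on one side, because two vertices on different sides have at most six common neighbors. Writing $\ell=\max\{1,L\}$, we obtain in all cases
\begin{equation}\label{eq:dominate}
b+L(X,\mu)\leq4+\ell(G_j,\mu)+\ell(G',\mu)\qquad\text{for all }\mu>0.
\end{equation}

\medskip\noindent\textbf{CRGs admissible for $\hh_2$.}
Let $[b,X]\in\kk_{\hh_2}$, so that its complement is admissible for $\hh_1$. The complement has $[0,K_b]$ as a sub-CRG. By Lemma~\ref{lem:test}, $K_b$ lies in a join of two triangle-free graphs, so $b\leq4$. Every complete $|X|$-partite graph embeds in the complement. By the last sentence of Lemma~\ref{lem:test} and the argument above, $|X|\leq6$. Thus for $\mu>2\sqrt2$,
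\[
b+L(X,\mu)\leq4+\frac{6}{1+2\sqrt2}<6 .
\]

\medskip\noindent\textbf{Conclusion.}
Fix $i$ and put $f(\mu)=5+L(G_i,\mu)$, so that $f(\mu)>6$ for $\mu\leq b_i$. For a fixed pair of level $j$, consider the right side of~\eqref{eq:dominate} when $\mu<b_i$ is close enough to $b_i$.
\begin{itemize}
\item If $j<i$, it equals $6$, since both graphs have spectral radius below $b_i$.
\item If $j=i$, it equals $f(\mu)$, since $\lambda_1(G')<b_i$.
\item If $j>i$, it is less than $f(b_i)\leq f(\mu)$, by Proposition~\ref{prop:girth}(ii) and~\eqref{eq:scale}.
\end{itemize}
However, for each $\mu\in(2\sqrt2,b_i)$, Proposition~\ref{prop:girth}(i) gives a pair of level $i$ with $\lambda_1(G')>\mu$. Hence
\[
\Lambda(\mu)\geq4+L(G_i,\mu)+L(G',\mu)>f(\mu).
\]
By Proposition~\ref{prop:criterion}, $b_i$ is singular.\qed

\subsection{Proof of Theorem~\ref{thm:principal}}
\label{sub:principal}

Call a graph \emph{good} if it is subcubic, has no triangle, and has at most one vertex of degree $3$. Subgraphs of good graphs are good. Put $\rho=\sqrt{2+2\sqrt2}$.

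\begin{prop}\label{prop:good}
The spectral radii of good graphs have supremum $\rho$, and the supremum is not attained.
\end{prop}
\begin{proof}
Components of maximum degree at most $2$ have spectral radius at most $2$. Consider a component with a vertex $v$ of degree $3$. At least one pendant path starts at $v$, and we fix one. Let $z=\sqrt{1+\sqrt2}$, so that $\rho=z+1/z$ and $1+z/\rho=\rho z/2$.

Define $y$ to be $z^{-d}$ at the vertex of this path at distance $d\geq0$ from $v$. Let it be $z/2$ at the other two neighbors of $v$, which are nonadjacent, and $z/\rho<z/2$ elsewhere. Then $Ay\leq\rho y$, with strict inequality at the end of the path. So the spectral radius is less than $\rho$.

For a $4$-cycle with a pendant path of length $d$, equality holds at every other vertex, and the defect at the end is $z^{-d-1}$. So the Rayleigh quotient of $y$ tends to $\rho$ as $d\to\infty$.
\end{proof}

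The theorem will follow from the next lemma.

\begin{lem}\label{lem:single}
There are a graph $F$ and an integer $w$ with the following properties.
\begin{enumerate}[(i)]
\item The CRG $[w,G]$ is admissible for $\forb(F)$ if and only if $G$ is good.
\item If $[a,G]$ is admissible and $a\neq w$, then $a+\omega(G)\leq w+1$.
\end{enumerate}
\end{lem}

Indeed, by Propositions~\ref{prop:facts} and~\ref{prop:good}, every admissible $[a,G]$ has $a+L(G,\mu)\leq w+1$ near $\rho$, while $\Lambda(\mu)>w+1$ for all $\mu<\rho$. So $\rho$ is singular by Proposition~\ref{prop:criterion}, which is Theorem~\ref{thm:principal}.

\begin{proof}[Proof of Lemma~\ref{lem:single}]
Let $\cX$ be the set of graphs on at most $8$ vertices that are not good. Every graph that is not good contains a member of $\cX$. For each $X\in\cX$, Lemma~\ref{lem:test} with $b=0$ and $h=5$ gives a graph $T_X\mapsto[0,X]$ such that
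\begin{equation}\label{eq:TX}
T_X\not\mapsto[3,G]\qquad\text{for every good graph }G.
\end{equation}
In particular, $T_X$ is not $3$-colorable. Let $(j_1,T_1),\ldots,(j_M,T_M)$ be the list consisting of
\[
(0,K_1),\qquad(3,T_{K_3}),\qquad\text{and}\qquad(1,T_X)\ \text{ for all }X\in\cX.
\]
We first build a graph $F_0$ with one coloring for each item of the list.

\medskip\noindent\textbf{Step 1: the construction.}
Let $q$ be a large prime and put $w_0=q-1$. The implied constants below do not depend on $q$. Choose $M$ directions in the affine plane $\mathbb F_q^2$. In direction $i$, call $j_i+1$ lines \emph{special} and the other $w_0-j_i$ lines \emph{ordinary}. On one special line of direction $i$, choose a set $U_i$ of $|T_i|$ points that lie on no other special line.

The vertices of $F_0$ are the points of the sets $U_i$ and the points on no special line. Put a copy of $T_i$ on $U_i$. Two vertices that are not in a common $U_i$ are nonadjacent exactly when they lie on a common ordinary line. The vertices on an ordinary line form an independent set of size $q-O(1)$. For each $i$, the ordinary lines of direction $i$ partition $V(F_0)\setminus U_i$ into $w_0-j_i$ independent sets.

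Finally, put
\[
r=|F_0|+4,\qquad F=F_0\vee K_r(5),\qquad w=r+w_0-1 .
\]

\medskip\noindent\textbf{Step 2: embeddings of $F$.}
Send the parts of $K_r(5)$, and the ordinary lines of one direction, to separate white vertices. The items of the list show that $F$ embeds in each of
\[
[w+2,\varnothing],\qquad[w+1,K_1],\qquad[w-2,K_3],\qquad[w,X]\ \ (X\in\cX).
\]
Since $K_r(5)$ is a union of five cliques and $\chi(F_0)\leq w_0+1$, the graph $F$ also embeds in $[w_0+1,K_5]$ and in $[0,K_{r+1}]$.

Let $[a,G]$ be admissible. If $a=w$, then $G$ is good. If $a>w$, then $a=w+1$ and $G=\varnothing$. If $a<w$, then one of the following holds:
\begin{itemize}
\item $\omega(G)\leq2$;
\item $\omega(G)\in\{3,4\}$ and $a\leq w-3$;
\item $5\leq\omega(G)\leq r$ and $a\leq w_0$.
\end{itemize}
In each case $a+\omega(G)\leq w+1$. This proves (ii) and one direction of (i).

\medskip\noindent\textbf{Step 3: rigidity of $F_0$.}
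A vertex off an ordinary line has $O(1)$ non-neighbors on that line. Consequently, if $Z\subseteq V(F_0)$ induces no $K_{1,5}$ and is not contained in an ordinary line, then $Z$ has $O(1)$ vertices on each ordinary line. In particular, an independent set that is not contained in an ordinary line has size at most some constant $c$. This is because the non-neighbors of any one of its vertices lie on at most $M$ ordinary lines and in at most one $U_i$. Call an independent set \emph{large} if it has more than $c$ vertices.

Suppose that $V(F_0)$ is covered by at most $q$ independent sets and a set $Z$ with $O(1)$ vertices on each ordinary line. We claim that, for some $i$, at least $w_0-j_i$ of the independent sets are disjoint from $U_i$.

We have $|F_0|=q^2-O(q)$ and $|Z|=O(q)$. So $q-O(1)$ of the independent sets are large, and only $O(1)$ are not. Choose a direction $i$ whose ordinary lines contain at least $q/M-O(1)$ of the large sets. Suppose that some ordinary line of this direction contains no large set. It misses the large sets of direction $i$, and it meets each other large set at most once. So it has at most $(1-1/M)q+O(1)$ vertices, which is false for large $q$. Thus each of the $w_0-j_i$ ordinary lines of direction $i$ contains a large set. These lines miss $U_i$, and the claim follows.

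If $F_0$ were $w_0$-colorable, then the claim with $Z=\emptyset$ would show that some $T_i$ is $j_i$-colorable. This is not so. Hence $\chi(F_0)=w_0+1$ and $\chi(F)=w+2$.

\medskip\noindent\textbf{Step 4: good graphs are admissible.}
Suppose that $F\mapsto[w,G]$ with $G$ good. The vertices sent to black vertices induce no $K_{1,5}$, since the five leaves would need distinct images in a closed neighborhood of $G$.

If a whole part of $K_r(5)$ were sent to black vertices, then no other vertex of $F$ could be, and $F$ would be $(w+1)$-colorable. So each of the $r$ parts uses a white vertex, and that white vertex receives nothing from outside the part. Therefore $V(F_0)$ is covered by $w-r=w_0-1$ independent sets and a set $Z$ with $F_0[Z]\mapsto[0,G]$.

The set $Z$ is not contained in an ordinary line, because $\chi(F_0)>w_0$. So Step 3 applies. It gives an $i$ with $j_i\geq1$ such that $U_i$ is covered by $Z$ and at most $j_i-1\leq2$ independent sets. Then $T_i\mapsto[2,G]$, contrary to~\eqref{eq:TX}.
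\end{proof}

\subsection{Proof of Theorem~\ref{thm:Kst}}
\label{sub:Kst}

Assume $s\leq t$. The graph $K_{s,t}$ embeds in two white vertices joined by a gray or black edge. So by Theorem~\ref{thm:core}, for $1/2\leq p<1$ an admissible $p$-core CRG has at most one white vertex and only gray edges. It has fewer than $t$ black vertices. Thus finitely many CRGs compute the function on $[1/2,1)$, and by continuity on $[1/2,1]$. Together with Theorem~\ref{thm:MR}, this shows that all points of $[1/2,1]$ are regular.

Suppose that $\mu_0>0$ is singular, and apply Lemma~\ref{lem:structure}. Since $[w+k,R]$ is admissible, we have $w=0$, $k=1$ and $|R|\leq s-1$. The CRG $[1,K_{s-1}]$ is admissible, because in any embedding one whole side of $K_{s,t}$ must go injectively to black vertices. As $[1,R_+]$ is optimal at $\mu_0$, it follows that $L(R_+,\mu_0)\geq(s-1)/(1+\mu_0)$. Proposition~\ref{prop:facts}(iv) forces $R=R_+=K_{s-1}$. By part (b) of the lemma,
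\[
G_n=K_{s-1}\vee Z_n,\qquad\text{where }Z_n=G_n[C_1].
\]

Suppose that a vertex $v$ has at least $t-s$ neighbors in $Z_n$. Map the smaller side of $K_{s,t}$ bijectively to $V(R)\cup\{v\}$. Map the larger side injectively to this set together with the neighbors of $v$. This is an embedding, which is impossible. So $Z_n$ has maximum degree at most $D=t-s-1$, and in particular $D\geq0$.

If $\mu_n\geq D$, then $L(Z_n,\mu_n)\leq1$, and $[1,K_{s-1}]$ is optimal at $\mu_n$. If $\mu_n<D$, then every probability vector $y$ satisfies
\[
\ip{y}{(A_{Z_n}-\mu_nI)y}\leq\min\left\{(D-\mu_n)\|y\|^2,\ 1-(1+\mu_n)\|y\|^2\right\}\leq\frac{D-\mu_n}{D+1}.
\]
The last step uses the first term when $\|y\|^2\leq1/(D+1)$ and the second term otherwise. Hence $L(Z_n,\mu_n)\leq(D+1)/(1+\mu_n)$, and so $\Lambda(\mu_n)\leq(t-1)/(1+\mu_n)$. This value is attained by the admissible CRG $[0,K_{t-1}]$.

One of two fixed CRGs is therefore optimal at infinitely many $\mu_n$, contrary to part (a) of the lemma.\qed

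\section{Discussion}
\label{sec:discussion}

Lemma~\ref{lem:single} determines the edit distance function of the graph $F$ on half of its domain. For $0<p<1/2$,
\[
\ed_{\forb(F)}(p)=\frac{p}{w+\sup_GL(G,1/p-2)},
\]
where $G$ ranges over good graphs. Here the supremum is at least $1$ because large edgeless graphs are good. Thus the function equals $p/(w+1)$ up to the accumulation point and is strictly smaller after it, although each individual CRG of the form $[w,G]$ helps only from a strictly larger density onward. The graph $F$ is very large, and we have not tried to make it smaller.

The two constructions use Lemma~\ref{lem:structure}(c,d) in different ways. In Theorem~\ref{thm:principal}, the spectral radius of a good graph is nearly attained on a subgraph of bounded order. In Theorem~\ref{thm:count}, all small subgraphs are forests, and their spectral radii stay well below that of the whole graph. This makes the gain from each level negligible at all earlier levels, which is why infinitely many accumulation points can coexist.

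\section{Questions and future work}
\label{sec:questions}

\subsection{Sets of accumulation points}

The accumulation points of a hereditary property form a closed set. It is countable by Theorem~\ref{thm:count}, and Theorem~\ref{thm:location} restricts its members. We do not know what other restrictions there are.

\begin{quest}
Which countable closed subsets of $[0,1]$ are the set of accumulation points of a hereditary property?
\end{quest}

\subsection{One forbidden graph}

The property in Section~\ref{sub:infinite} is defined by infinitely many conditions, so Conjecture~\ref{conj:three}(a) may still hold for a single forbidden graph.

\begin{quest}
Can $\forb(F)$ have infinitely many accumulation points? Can it have a transcendental one?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BM}
J.~Balogh and R.~Martin, Edit distance and its computation, \emph{Electron. J. Combin.} 15 (2008), R20.

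\bibitem{CMM}
C.~Cox, R.~R. Martin and D.~McGinnis, Accumulation points of the edit distance function, \emph{Discrete Math.} 345 (2022); arXiv:2107.06706.

\bibitem{Hof72}
A.~J. Hoffman, On limit points of spectral radii of non-negative symmetric integral matrices, in \emph{Graph Theory and Applications}, Lecture Notes in Math. 303, Springer, 1972, 165--172.

\bibitem{Hof73}
A.~J. Hoffman, On spectrally bounded graphs, in \emph{A Survey of Combinatorial Theory}, North-Holland, 1973, 277--283.

\bibitem{JP}
Z.~Jiang and A.~Polyanskii, Forbidden subgraphs for graphs of bounded spectral radius, with applications to equiangular lines, \emph{Israel J. Math.} 236 (2020), 393--421.

\bibitem{KM}
S.~Kitaev and R.~R. Martin, The edit distance of word-representable and comparability graphs, arXiv:2605.18308 (2026).

\bibitem{MT}
E.~Marchant and A.~Thomason, Extremal graphs and multigraphs with two weighted colours, in \emph{Fete of Combinatorics and Computer Science}, Bolyai Soc. Math. Stud. 20, 2010, 239--286.

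\bibitem{Survey}
R.~R. Martin, The edit distance in graphs: methods, results, and generalizations, in \emph{Recent Trends in Combinatorics}, IMA Vol. Math. Appl. 159, Springer, 2016, 31--62.

\bibitem{MR}
R.~R. Martin and A.~W.~N. Riasanovsky, On the edit distance function of the random graph, \emph{Combin. Probab. Comput.} 31 (2022), 345--367.

\bibitem{MS}
T.~S. Motzkin and E.~G. Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{She}
J.~B. Shearer, On the distribution of the maximum eigenvalue of graphs, \emph{Linear Algebra Appl.} 114/115 (1989), 17--20.

\bibitem{Sid}
A.~Sidorenko, Boundedness of optimal matrices in extremal multigraph and digraph problems, \emph{Combinatorica} 13 (1993), 109--120.

\bibitem{Sim}
M.~Simonovits, Extremal graph problems with symmetrical extremal graphs. Additional chromatic conditions, \emph{Discrete Math.} 7 (1974), 349--376.

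\end{thebibliography}

\end{document}
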